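\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Denominators of formal first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 13N15; Secondary 12H25, 32S65.}
\thanks{\textit{Key words and phrases}. Formal vector fields, first integrals, $p$-closed derivations.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\begin{abstract}
A formal vector field in the plane with non-nilpotent linear part has a first integral if almost all of its reductions to positive characteristic have one. Leshchiner and Lunts asked whether this first integral can be chosen so that it can itself be reduced modulo almost all primes. We give a negative answer for every rational ratio of the eigenvalues, with holomorphic examples defined over $\Zz$. We also prove a positive substitute: a suitable first integral can be reduced modulo $p$ up to a degree of order $p^2$, and the exponent of $p$ in its denominators in degree $n$ is $O(n/p^2)$. Both orders of magnitude are optimal.
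\end{abstract}

\maketitle

\section{Introduction}
The Grothendieck--Katz conjecture and its non-linear versions (see \cite{Bost}, \cite{ESBT}) predict that a differential equation can be integrated in characteristic $0$ once it can be integrated modulo almost all primes. At a singular point of a vector field, a formal statement of this kind is a theorem.

Let $R$ be a finitely generated domain of characteristic $0$ with fraction field $K$, and let
\begin{equation}\label{xi}
\xi=(ax+\ldots)\partial_x+(by+\ldots)\partial_y,\qquad b\neq 0,
\end{equation}
be a vector field with coefficients in $R[[x,y]]$, where the dots stand for terms of degree at least $2$. A \emph{first integral} of a formal vector field over a field $k$ is an element $F\in\Frac k[[x,y]]$ which is annihilated by it and satisfies $dF\neq 0$. Consider the following condition, in which ``almost all'' refers to a non-empty open subset of $\operatorname{Spec}R$.
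\begin{enumerate}
\item[(I)] For almost all maximal ideals $\mathfrak{n}$ of $R$, the reduction of $\xi$ modulo $\mathfrak{n}$ has a first integral.
\end{enumerate}
Leshchiner and Lunts show \cite[Theorems 7.1 and 1.3]{LL} that if (I) holds, then $a/b\in\Qq$ and $\xi$ has a first integral over $K$. As they point out, this also follows from a result of McQuillan \cite[Prop. II.1.3]{McQ}. Their theorem does not relate the first integral over $K$ to the ones in positive characteristic. They ask \cite[Question 7.4]{LL} whether, under (I), some first integral of $\xi$ can be reduced modulo almost all $\mathfrak{n}$ to a first integral of the reduced vector field.

We show that it may be impossible to reduce a first integral modulo even one prime, and that this persists under much stronger assumptions.

\begin{theorem}\label{mainneg}
Let $a,b$ be coprime integers, $b>0$, and let $r\geqslant 1$. There is a vector field $\xi$ as in \eqref{xi}, with coefficients in $\Zz[[x,y]]$ and holomorphic near $0\in\Cc^2$, such that for every prime $p$ the following holds.
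\begin{enumerate}
\item Modulo $p^r$, the field $\xi$ is rational, and a rational change of coordinates turns it into $ax\partial_x+by\partial_y$. In particular, its reduction modulo $p$ has a rational first integral.
\item The only elements of $\Frac\Zz_p[[x,y]]$ annihilated by $\xi$ are the constants.
\end{enumerate}
\end{theorem}

Our second result says how much integrality (I) does imply. Since $a/b\in\Qq$, we can invert an element of $R$ and multiply $\xi$ by a unit of $R$, so that $a,b$ become coprime integers with $b>0$. For a prime $p$ we put $R_{(p)}=R\otimes\Zz_{(p)}$ and
\begin{equation}\label{constants}
c=\max(|a|,b),\qquad N_j=\max\big(1,\lceil p^j/c\rceil-2\big),\qquad \kappa_p=\sum_{j\geqslant 2}\frac{1}{N_j}.
\end{equation}
Thus $N_2\sim p^2/c$ and $\kappa_p\sim c/p^2$ as $p\to\infty$.

\begin{theorem}\label{mainpos}
Assume {\rm (I)}. After inverting a non-zero element of $R$, there are series $z=x+\ldots$ and $w=y+\ldots$ over $R\otimes\Qq$ such that $z^b/w^a$ is a first integral of $\xi$, and for every prime $p$ the following holds.
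\begin{enumerate}
\item The coefficients of $z,w$ in degrees at most $N_2$ belong to $R_{(p)}$. In these degrees $z,w$ reduce to series $\bar z,\bar w$ over $R/pR$ such that $\bar z^b/\bar w^a$ is a first integral of $\xi$ modulo each maximal ideal containing $p$.
\item If $\gamma$ is a coefficient of $z$ or $w$ in degree $n+1$, then $p^{\lfloor\kappa_p n\rfloor}\gamma\in R_{(p)}$.
\end{enumerate}
\end{theorem}

\noindent
The series $z,w$ do not depend on $p$. We will see that $N_2$ cannot be replaced by $p^2+1$, and that $\kappa_p$ cannot be replaced by a number smaller than $1/(p(p-1))$. So both estimates are optimal up to a factor depending only on $a/b$, and they are asymptotically exact for $a/b\in\{0,1,-1\}$.

Estimates of the same order are known for the leaves of a $p$-closed foliation through a \emph{non-singular} point. They are a part of Bost's algebraicity theorem \cite{Bost}, which is the closest precedent of Theorem \ref{mainpos} known to us. Our proofs use the classical Poincar\'e--Dulac procedure. The idea of removing resonant terms by means of $p$-th powers is taken from \cite{McQ} and \cite{LL}. The examples rest on the gap between congruences modulo $p$ and the congruences modulo all powers of $p$ which appear in Dwork's integrality lemma \cite{Dw}.

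Section \ref{secdef} fixes the terminology. In Section \ref{secalg}, we study the obstructions to linearization and single out one system of linearizing coordinates. Section \ref{secden} contains the proofs of both theorems. In Section \ref{secpoly}, we discuss polynomial vector fields, for which we do not settle the question.

\section{Definitions and Notation}\label{secdef}
\noindent
We fix coprime integers $a,b$ with $b>0$ and put $\xi_0=ax\partial_x+by\partial_y$. The letter $S$ denotes a commutative ring in which $b$ is invertible, and in which $a$ is invertible if $a\neq 0$. We write $\mm$ for the ideal $(x,y)$ of $S[[x,y]]$ and $S[x,y]_n$ for the module of forms of degree $n$. Unless stated otherwise, $\xi$ is a vector field over $S$ of the form \eqref{xi}.

\subsection{Degrees and weights}
A vector field $Y=P\partial_x+Q\partial_y$ is \emph{homogeneous of degree $n$} if $P,Q\in S[x,y]_{n+1}$. We have
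\begin{equation}\label{bracket}
[\xi_0,Y]=(\xi_0P-aP)\partial_x+(\xi_0Q-bQ)\partial_y.
\end{equation}
Hence $[\xi_0,\,\cdot\,]$ multiplies each monomial vector field by an integer, which we call its \emph{weight}. The weight of $x^iy^j\partial_x$ is $a(i-1)+bj$, and the weight of $x^iy^j\partial_y$ is $ai+b(j-1)$.

For $n\geqslant 1$, let $\Nc_n$ be the free $S$-module with basis
$$x^iy^j\partial_x\ \ (i+j=n+1),\qquad x^{n+1}\partial_y.$$
Since $b$ is invertible, the module of homogeneous vector fields of degree $n$ is the direct sum
\begin{equation}\label{split}
\Nc_n\oplus S[x,y]_n\,\xi_0.
\end{equation}

\begin{remark}\label{weights}
The weights occurring in $\Nc_n$ have absolute value at most $c(n+2)$. So if $1\leqslant n<N_j$, then no non-zero weight occurring in $\Nc_n$ is divisible by $p^j$.
\end{remark}

\subsection{Linearizing coordinates}
By \emph{coordinates} we always mean a pair $(z,w)$ with $z\in x+\mm^2$ and $w\in y+\mm^2$.

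\begin{definition}
Coordinates $(z,w)$ are \emph{linearizing to order $n$} if there is $u\in 1+\mm$ such that
$$u\,\xi(z)\equiv az,\qquad u\,\xi(w)\equiv bw\pmod{\mm^{n+2}}.$$
They are \emph{linearizing} (or linearizing to order $\infty$) if these are equalities for some $u\in 1+\mm$. If linearizing coordinates exist, we call $\xi$ \emph{linearizable} over $S$.
\end{definition}

\noindent
Note that we allow multiplication of $\xi$ by a unit. All coordinates are linearizing to order $0$. Since $\xi(w)\in by+\mm^2$, the second congruence determines $u$ modulo $\mm^{n+1}$. In particular, coordinates which are linearizing to every finite order are linearizing.

If $S$ is a field and $(z,w)$ is linearizing, then $z^b/w^a$ is a first integral of $\xi$. Its differential is non-zero in every characteristic, because $a$ and $b$ are coprime.

\begin{definition}
Coordinates $(z,w)$ are \emph{normal} if, for each $n\geqslant 1$, the part of degree $n$ of
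$$(z-x)\partial_x+(w-y)\partial_y$$
is a linear combination of basis elements of $\Nc_n$ of non-zero weight.
\end{definition}

\section{Algebraic properties of linearizing coordinates}\label{secalg}

\subsection{Obstructions}
Let $n\geqslant 1$ and let $(z,w)$ be linearizing to order $n-1$, with a unit $u$. There are $A,B\in S[x,y]_{n+1}$ such that
\begin{equation}\label{error}
u\,\xi(z)\equiv az+A,\qquad u\,\xi(w)\equiv bw+B\pmod{\mm^{n+2}}.
\end{equation}
We define $o_n(z,w)\in\Nc_n$ as the first component of $A\partial_x+B\partial_y$ in \eqref{split}.

\begin{lemma}\label{obstruction}
\begin{enumerate}
\item The element $o_n(z,w)$ does not depend on $u$, and $u$ can be chosen so that $A\partial_x+B\partial_y=o_n(z,w)$. It vanishes if and only if $(z,w)$ is linearizing to order $n$.
\item Let $Y=P\partial_x+Q\partial_y\in\Nc_n$, and let $z'\equiv z+P$ and $w'\equiv w+Q$ modulo $\mm^{n+2}$. Then $(z',w')$ is linearizing to order $n-1$ and
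$$o_n(z',w')=o_n(z,w)+[\xi_0,Y].$$
\end{enumerate}
\end{lemma}
\begin{proof}
The unit $u$ is determined modulo $\mm^n$. Adding to it an element of $\mm^n$ whose part of degree $n$ is $g$ adds $g\xi_0$ to $A\partial_x+B\partial_y$. This gives (1). For (2), we have
$$u\,\xi(z')\equiv az+A+\xi_0P\equiv az'+A+(\xi_0P-aP)\pmod{\mm^{n+2}},$$
and similarly for $w'$. It remains to use \eqref{bracket}.
\end{proof}

\subsection{Normal coordinates}

\begin{lemma}\label{normal}
Let $n\leqslant\infty$.
\begin{enumerate}
\item If $\xi$ has coordinates linearizing to order $n$, then it has normal ones. If the original coordinates become linearizing over a quotient ring of $S$, then the normal ones can be chosen with the same property.
\item If $S$ is a $\Qq$-algebra, then normal coordinates linearizing to order $n$ are unique modulo $\mm^{n+2}$ (unique, if $n=\infty$).
\end{enumerate}
\end{lemma}
\begin{proof}
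(1) We use two operations on coordinates. Put $D=u\xi$.

The first one is
$$(z,w)\mapsto\big(z-P(z,w),\,w-Q(z,w)\big),$$
where $Y_0=P\partial_x+Q\partial_y\in\Nc_k$ has weight $0$. Then $\xi_0P=aP$ and $\xi_0Q=bQ$. By the chain rule, the equations $Dz=az$ and $Dw=bw$ are preserved.

The second one is
$$(z,w)\mapsto(ze^a,we^b),$$
where $e=1-g$ and $g\in S[x,y]_k$. If $Dz=az$ and $Dw=bw$, then
$$D(ze^a)=a\,ze^a\,(1+De/e),\qquad D(we^b)=b\,we^b\,(1+De/e).$$
So the equations are preserved after dividing $u$ by $1+De/e\in 1+\mm$.

Both computations are valid modulo $\mm^{n+2}$, and also modulo any ideal of $S$. The two operations subtract respectively $Y_0$ and $g\xi_0$ from the part of degree $k$ of $(z-x)\partial_x+(w-y)\partial_y$, and they do not change the parts of lower degree. By \eqref{split}, we can apply them for $k=1,2,\ldots$ and obtain normal coordinates in the limit.

(2) Suppose that two such systems agree modulo $\mm^{k+1}$, where $1\leqslant k\leqslant n$. Modulo $\mm^{k+2}$ they differ by some $Y\in\Nc_k$ involving only non-zero weights. Both obstructions $o_k$ vanish, so $[\xi_0,Y]=0$ by Lemma \ref{obstruction}(2). Hence $Y=0$, and we conclude by induction on $k$.
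\end{proof}

\begin{cor}\label{noresonance}
Assume that $S$ is torsion-free and $\xi$ is linearizable over $S\otimes\Qq$. If $(z,w)$ is linearizing to order $n-1$, then $o_n(z,w)$ has no component of weight $0$.
\end{cor}
\begin{proof}
We may assume that $S$ is a $\Qq$-algebra. Taking $z,w$ as the new variables affects neither the linearizability of $\xi$ nor the coefficients of $A,B$ in \eqref{error}. So we may also assume that $(z,w)=(x,y)$. By Lemma \ref{normal}, there are normal linearizing coordinates, and they agree with $(x,y)$ modulo $\mm^{n+1}$. Lemma \ref{obstruction}(2) gives $o_n(x,y)+[\xi_0,Y]=0$ for some $Y\in\Nc_n$.
\end{proof}

\subsection{The role of $p$-th powers}
If $S$ is an $\Ff_p$-algebra, then the $p$-th iterate $\xi^p$ is again a vector field. We call $\xi$ \emph{$p$-closed} if $\xi\wedge\xi^p=0$, that is, if $\xi(x)\xi^p(y)=\xi(y)\xi^p(x)$. The next lemma is the argument of \cite{McQ} and \cite{LL}, in the form which we need over rings.

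\begin{lemma}\label{pclosed}
Let $S$ be a non-zero $\Ff_p$-algebra and let $\xi$ be $p$-closed.
\begin{enumerate}
\item If $(z,w)$ is linearizing to order $n-1$ and $o_n(z,w)$ involves only weights divisible by $p$, then $o_n(z,w)=0$.
\item The field $\xi$ is linearizable over $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $u$ so that $A\partial_x+B\partial_y=o_n(z,w)$ in \eqref{error}, and put $D=u\xi$. By the assumption on weights, $\xi_0A=aA$ and $\xi_0B=bB$. Induction on $k$ gives
$$D^kz\equiv a^kz+ka^{k-1}A,\qquad D^kw\equiv b^kw+kb^{k-1}B\pmod{\mm^{n+2}}.$$
Thus $D^pz\equiv az$ and $D^pw\equiv bw$ modulo $\mm^{n+2}$.

By Hochschild's formula \cite[Theorem 25.5]{mat}, we have $D^p=u^p\xi^p+D^{p-1}(u)\xi$. Hence $D\wedge D^p=0$, so
$$D(z)D^p(w)-D(w)D^p(z)=0.$$
The part of degree $n+2$ of this equation reads $byA=axB$. Since $B=\beta x^{n+1}$ for some $\beta\in S$, we get $A=0$ and $a\beta=0$. If $a\neq 0$, then $a$ is invertible and $\beta=0$. If $a=0$, then $x^{n+1}\partial_y$ has weight $-b$, which is not divisible by $p$, so again $\beta=0$.

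(2) By Lemma \ref{obstruction}(2), a change of coordinates in degree $n+1$ removes from $o_n$ all the weights which are not divisible by $p$. By (1), the new coordinates are linearizing to order $n$. We do this for $n=1,2,\ldots$ and pass to the limit.
\end{proof}

\section{Denominators}\label{secden}

\subsection{Upper bounds}
In the next three statements $p$ is a prime, $S$ is a torsion-free $\Zz_{(p)}$-algebra, and $\xi$ is linearizable over $S\otimes\Qq$. By Lemma \ref{normal}, there are unique normal linearizing coordinates over $S\otimes\Qq$. We call them the \emph{canonical coordinates} of $\xi$.

The main point is that a linearization modulo $p^r$ can be made exact in low degrees while remaining a linearization modulo $p^r$ in all degrees.

\begin{lemma}\label{lifting}
Assume that $\xi$ is linearizable over $S/p^rS$, where $r\geqslant 1$, and let $N=N_{r+1}$. Then there are coordinates $(z,w)$ over $S$ and $u\in 1+\mm$ such that
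$$u\,\xi(z)-az,\ \ u\,\xi(w)-bw\ \in\ p^r\mm^{N+1}.$$
\end{lemma}
\begin{proof}
We denote these two series by $\varepsilon_1,\varepsilon_2$. We show by induction on $n\leqslant N$ that we can have $\varepsilon_1,\varepsilon_2\in p^r\mm^{n+1}$. For $n=1$, it is enough to lift $z,w,u$ from $S/p^rS$.

Assume that this holds for some $n<N$. With the notation of \eqref{error}, we have
$$A\partial_x+B\partial_y=o_n+p^rg\,\xi_0,\qquad o_n\in p^r\Nc_n,\quad g\in S[x,y]_n.$$
Replacing $u$ by $u(1-p^rg)$ keeps $\varepsilon_1,\varepsilon_2$ in $p^r\mm^{n+1}$, so we can assume that $g=0$.

By Corollary \ref{noresonance}, all the weights occurring in $o_n$ are non-zero. By Remark \ref{weights}, each of them divides $p^r$ in $\Zz_{(p)}$. Hence there is $Y=P\partial_x+Q\partial_y\in\Nc_n$ such that $[\xi_0,Y]=-o_n$. In other words,
$$\xi_0P-aP=-A,\qquad \xi_0Q-bQ=-B.$$
Put $z'=z+P(z,w)$ and $w'=w+Q(z,w)$. The chain rule gives
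$$u\,\xi(z')-az'=\big(\varepsilon_1-A(z,w)\big)+P_x(z,w)\,\varepsilon_1+P_y(z,w)\,\varepsilon_2.$$
The form $A$ is divisible by $p^r$ and it is the part of degree $n+1$ of $\varepsilon_1$. The partial derivatives $P_x,P_y$ belong to $\mm$. So all three summands belong to $p^r\mm^{n+2}$. The same computation applies to $w'$.
\end{proof}

\noindent
After a small dilation of the variables, the error in Lemma \ref{lifting} gains another factor of $p$. This allows us to iterate.

\begin{prop}\label{bounds}
Assume that $\xi$ is linearizable over $S/p^rS$, where $r\geqslant 1$.
\begin{enumerate}
\item In degrees at most $N_{r+1}$, the canonical coordinates agree with coordinates over $S$ which become linearizing over $S/p^rS$.
\item Let $\kappa=\sum_{j>r}1/N_j$. If $\gamma$ is a coefficient of the canonical coordinates in degree $n+1$, then $p^{\lfloor\kappa n\rfloor}\gamma\in S$.
\end{enumerate}
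\end{prop}
\begin{proof}
(1) The coordinates from Lemma \ref{lifting} are linearizing to order $N_{r+1}-1$, and they become linearizing over $S/p^rS$. By Lemma \ref{normal}(1), there are normal coordinates with both properties. By Lemma \ref{normal}(2), they agree with the canonical ones modulo $\mm^{N_{r+1}+1}$.

(2) Choose $J>r$ such that $n<N_{J+1}$, and a common multiple $L$ of $N_{r+1},\ldots,N_J$. Let $S'=S[T]/(T^L-p)$. It is a free $S$-module with basis $1,T,\ldots,T^{L-1}$, and we write $p^{i/L}$ for $T^i$.

For $\pi\in S'$ and $f\in\mm$, let $f^\pi$ be the series obtained from $f$ by multiplying its part of degree $k+1$ by $\pi^k$, for each $k$. Formally, $f^\pi=\pi^{-1}f(\pi x,\pi y)$. Let $\xi^\pi=\xi(x)^\pi\partial_x+\xi(y)^\pi\partial_y$. Then
$$\big(u\,\xi(f)\big)^\pi=u(\pi x,\pi y)\,\xi^\pi(f^\pi).$$
It follows that if $(z,w)$ are the canonical coordinates of $\xi$, then $(z^\pi,w^\pi)$ are the canonical coordinates of $\xi^\pi$.

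Take $\pi=p^{1/N_{r+1}}$. The map $f\mapsto f^\pi$ sends $p^r\mm^{N_{r+1}+1}$ into $p^{r+1}\mm$. By Lemma \ref{lifting}, the field $\xi^\pi$ is linearizable over $S'/p^{r+1}S'$. We repeat this argument over $S'$ with $r+1,\ldots,J-1$ in place of $r$. We find that $\xi^\rho$ is linearizable over $S'/p^JS'$, where
$$\rho=p^{\kappa'},\qquad \kappa'=\sum_{j=r+1}^{J}\frac1{N_j}\leqslant\kappa.$$
By (1) applied to $\xi^\rho$, we get $\rho^n\gamma\in S'$. But $\rho^n\gamma=p^{\lfloor\kappa' n\rfloor}\gamma\,T^i$ for some $0\leqslant i<L$. Therefore $p^{\lfloor\kappa' n\rfloor}\gamma\in S$.
\end{proof}

\begin{cor}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item The canonical coordinates have coefficients in $S$.
\item The field $\xi$ is linearizable over $S$.
\item The field $\xi$ is linearizable over $S/p^rS$ for all $r\geqslant 1$.
\end{enumerate}
\end{cor}
\begin{proof}
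Assume (1). Since $\xi(w)\in by+\mm^2$, the equation $u\,\xi(w)=bw$ shows, by induction on the degree, that $u$ has coefficients in $S$. This gives (2). Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{bounds}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpos}]
After inverting a non-zero element of $R$, we can assume the following.
\begin{itemize}
\item The integer $b$ is invertible in $R$, and so is $a$ if $a\neq 0$.
\item The ring $R$ is smooth over $\Zz$. In particular, $R/pR$ is reduced for each prime $p$.
\item The field $\xi$ has a first integral modulo every maximal ideal of $R$.
\end{itemize}
Let $\mathfrak{n}$ be a maximal ideal containing $p$, and let $F$ be a first integral of $\xi$ modulo $\mathfrak{n}$. Both $\xi$ and $\xi^p$ annihilate $F$, and $dF\neq 0$. Hence $\xi\wedge\xi^p=0$ modulo $\mathfrak{n}$. The maximal ideals of the reduced finitely generated ring $R/pR$ have zero intersection, so $\xi$ is $p$-closed over $R/pR$.

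We check that $\xi$ is linearizable over $R\otimes\Qq$. Take coordinates over this ring which are linearizing to order $n-1$. By Lemma \ref{obstruction}(2), after a change in degree $n+1$ we can assume that $o_n$ has weight $0$. Only finitely many coefficients are involved in \eqref{error}, so we can assume that everything is defined over $R[1/L]$ for some integer $L>0$. By Lemma \ref{pclosed}(1), $o_n$ vanishes modulo every maximal ideal of $R[1/L]$. Hence $o_n=0$, and we continue by induction.

Let $(z,w)$ be the normal linearizing coordinates over $R\otimes\Qq$. Then $z^b/w^a$ is a first integral of $\xi$. If $p$ is invertible in $R$, there is nothing more to prove. Otherwise, $\xi$ is linearizable over $R/pR=R_{(p)}/pR_{(p)}$ by Lemma \ref{pclosed}(2). Both assertions now follow from Proposition \ref{bounds} for $S=R_{(p)}$ and $r=1$.
\end{proof}

\subsection{Counterexamples}
We show now that no finite number of the conditions in Corollary \ref{criterion}(3) is sufficient, even if they are imposed at all primes together. We fix $r\geqslant 1$ and define
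$$m_d=\prod_{\substack{\ell\leqslant d\\ \ell\text{ prime}}}\ell^{\,r},\qquad h(y)=\sum_{d\geqslant 1}m_d\,\frac{y^d}{1-y^d}\ \in\ y\Zz[[y]],$$
\begin{equation}\label{example}
\xi=\big(a+b\,h(y)\big)\,x\partial_x+by\partial_y.
\end{equation}
We will use the identity
\begin{equation}\label{logder}
\frac{yU'}{U}=-\sum_{d\geqslant 1}d\,e_d\,\frac{y^d}{1-y^d}\qquad\text{for}\qquad U=\prod_{d\geqslant 1}(1-y^d)^{e_d}.
\end{equation}
Note that if $U(0)=1$ and $yU'/U=-h$, then
\begin{equation}\label{solution}
\xi(xU)=a\,xU,\qquad \xi(y)=by.
\end{equation}

\begin{lemma}\label{nosolution}
Let $p$ be a prime, $k$ a non-zero integer and $\alpha\in\Qq_p$. There is no non-zero $\varphi\in\Frac\Zz_p[[y]]$ such that $y\varphi'/\varphi=\alpha-kh$.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ is such an element. By the Weierstrass preparation theorem, we have $\varphi=\rho\,U$, where $U\in 1+y\Zz_p[[y]]$ and $\rho\in\Qq_p(y)$ has all its finite zeros and poles in the open unit disc of $\overline{\Qq}_p$. Then
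$$y\rho'/\rho=\alpha-kh-yU'/U$$
is a power series with bounded coefficients, so it has no poles in this disc. Any zero or pole of $\rho$ in the disc other than $0$ would be such a pole. Hence $\rho$ is a monomial and $y\rho'/\rho$ is constant. Comparing the non-constant terms, we get $yU'/U=-kh$.

Every element of $1+y\Zz_p[[y]]$ can be written as $\prod_d(1-y^d)^{e_d}$ with $e_d\in\Zz_p$. Indeed, $(1-y^d)^e\in 1-ey^d+y^{d+1}\Zz_p[[y]]$ for $e\in\Zz_p$, so the exponents can be chosen successively. By \eqref{logder}, we obtain $d\,e_d=k\,m_d$ for all $d$. For $d=p^j$ with $j\geqslant 1$, this gives $j\leqslant v_p(k)+r$, which is false for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainneg}]
We take $\xi$ from \eqref{example}. Its linear part is $\xi_0$. The product of the primes not exceeding $d$ is at most $4^d$. So the $n$-th coefficient of $h$ is at most $n4^{rn}$, and $\xi$ is holomorphic near the origin.

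(1) For $d\geqslant p$, the integer $m_d$ is divisible by $p^r$. Therefore
$$h\equiv\sum_{d<p}m_d\,\frac{y^d}{1-y^d}\pmod{p^r},$$
which is a rational function. For $d<p$, choose integers $e_d\geqslant 0$ such that $d\,e_d\equiv m_d$ modulo $p^r$, and put $U=\prod_{d<p}(1-y^d)^{e_d}$. By \eqref{logder}, we have $yU'/U\equiv-h$ modulo $p^r$. Thus \eqref{solution} holds modulo $p^r$. In particular, $(xU)^b/y^a$ is a first integral modulo $p$. This also holds for the primes dividing $ab$.

(2) Let $F\in\Frac\Zz_p[[x,y]]$ satisfy $\xi(F)=0$. Expanding in powers of $x$, we write
$$F=\sum_{k\geqslant k_0}\varphi_k(y)\,x^k,\qquad\varphi_k\in\Frac\Zz_p[[y]].$$
The equation $\xi(F)=0$ says that for all $k$,
$$by\,\varphi_k'+k(a+bh)\,\varphi_k=0.$$
By Lemma \ref{nosolution} with $\alpha=-ka/b$, we have $\varphi_k=0$ for $k\neq 0$. For $k=0$ we get $\varphi_0'=0$, so $F\in\Qq_p$.
\end{proof}

\subsection{Optimality}
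The same vector field shows that the estimates of Proposition \ref{bounds} have the right order. By \eqref{logder} and \eqref{solution}, the pair $(xE,y)$ is linearizing for \eqref{example} over $\Qq$, where
$$E=\prod_{d\geqslant 1}E_d,\qquad E_d=(1-y^d)^{m_d/d}.$$
For $j\geqslant 1$ the field $xy^j\partial_x$ has weight $bj\neq 0$, so these are the canonical coordinates. We write $E=\sum_n\gamma_ny^n$. Then $\gamma_n$ is a coefficient of $xE$ in degree $n+1$.

\begin{prop}\label{sharp}
Let $p$ be a prime and $\kappa_0=1/(p^r(p-1))$.
\begin{enumerate}
\item For $n=p^{r+1}$, we have $v_p(\gamma_n)=-1$.
\item If $v_p(\gamma_n)\geqslant-\kappa n$ for all $n$, then $\kappa\geqslant\kappa_0$.
\end{enumerate}
\end{prop}
\begin{proof}
If $p^{r+1}$ does not divide $d$, then $m_d/d\in\Zz_p$ and $E_d\in\Zz_p[[y]]$. For $d=p^{r+1}$, we have $v_p(m_d/d)=-1$. This gives (1).

For $\sigma\geqslant 0$, let $G_\sigma$ be the set of series $1+\sum_{n\geqslant 1}g_ny^n$ over $\Qq_p$ such that $v_p(g_n)\geqslant-\sigma n$ for all $n$. It is a multiplicative group, closed in the $y$-adic topology. Assume that $v_p(d)=r+i$, where $i\geqslant 1$. Then $v_p(m_d/d)=-i$, so the coefficient of $y^{dk}$ in $E_d$ has valuation $-ik-v_p(k!)$. Since $\sup_k v_p(k!)/k=1/(p-1)$, we see that $E_d\in G_\sigma$ if and only if
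$$\sigma\geqslant\sigma_d:=\frac1d\Big(i+\frac1{p-1}\Big).$$
For $d=p^{r+1}$ we have $\sigma_d=\kappa_0$. For the other $d$ with $i=1$, we have $\sigma_d\leqslant\kappa_0/2$. For $i\geqslant 2$, we have
$$\sigma_d\leqslant\frac{i(p-1)+1}{p^i}\,\kappa_0\leqslant\frac34\,\kappa_0.$$
Let $\sigma=\max(\kappa,\frac34\kappa_0)$. Then $G_\sigma$ contains $E$ and all $E_d$ with $d\neq p^{r+1}$. Hence it contains $E_{p^{r+1}}$. Therefore $\sigma\geqslant\kappa_0$, which means that $\kappa\geqslant\kappa_0$.
\end{proof}

\begin{remark}
For $r=1$, Proposition \ref{sharp} gives the limitations stated after Theorem \ref{mainpos}. If $p$ does not divide $b$, they cannot be avoided by choosing other linearizing coordinates. Indeed, the operations in the proof of Lemma \ref{normal}(1) introduce no denominators other than powers of $b$, and they commute with the maps $f\mapsto f^\pi$. So each of the two kinds of bounds passes from any linearizing coordinates to the canonical ones.
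\end{remark}

\section{Polynomial vector fields}\label{secpoly}
\noindent
The question in \cite{LL} concerns formal vector fields, and Theorem \ref{mainneg} answers it in that setting and in the holomorphic one. The field \eqref{example} is rational modulo every prime, but the degrees in the rational expressions above grow with the prime.

For a vector field with \emph{polynomial} coefficients, we prove nothing beyond Theorem \ref{mainpos}. In this case (I) implies that the corresponding algebraic foliation is $p$-closed for almost all $p$. The conjecture of Ekedahl, Shepherd-Barron and Taylor \cite{ESBT} then predicts a rational first integral, and a rational first integral can be reduced modulo almost all maximal ideals. So a polynomial counterexample would disprove that conjecture. By Corollary \ref{criterion}, to obtain a positive answer for polynomial fields it would be enough to show that, for almost all $p$, they are linearizable modulo every power of $p$.

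\end{document}
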